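\documentclass[11pt, twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathpazo}
\usepackage[paper=letterpaper,left=3.6cm,right=3.6cm,top=34mm,bottom=36mm]{geometry}
\usepackage[all]{xy}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\sO}{\mathscr O}
\newcommand{\fk}{\mathfrak k}
\newcommand{\db}{\bar\partial}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Rational singularities and fibre integration]{Rational singularities of quotients\\ via integration along the fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Mathematical Subject Classification:} 32M05, 32S05, 14L30, 53D20}
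\thanks{\emph{Keywords:} analytic Hilbert quotients, rational singularities, momentum map}

\begin{abstract}
We give a short proof of Greb's theorem that analytic Hilbert quotients inherit rational and $1$-rational singularities. Integration along the fibres, cut off by a function of the momentum map, gives a left inverse to the pull-back of Dolbeault classes between resolutions. The argument rests on Stokes' theorem and needs no Grauert--Riemenschneider vanishing, duality theorem or induction. It applies to each cohomological degree separately.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

By a theorem of Boutot \cite{Boutot}, a good quotient of a complex algebraic variety with rational singularities again has rational singularities. Greb \cite{Greb} established the following analytic version, which also covers $1$-rational singularities. The purpose of this note is to give a simpler proof of it.

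\begin{thm}[Greb]\label{thm:main}
Let $\pi\colon X\to X\hq G$ be the analytic Hilbert quotient of a complex space $X$ by a holomorphic action of a complex reductive Lie group $G$.
\begin{enumerate}
\item If the singularities of $X$ are rational, so are those of $X\hq G$.
\item If the singularities of $X$ are $1$-rational, so are those of $X\hq G$.
\end{enumerate}
\end{thm}

As in \cite{Greb}, the case of compact groups follows by complexification.

\begin{thm}[Greb]\label{thm:compact}
Both assertions of Theorem~\ref{thm:main} hold for the analytic Hilbert quotient $X\to X\hq K$ by a compact Lie group $K$ acting by holomorphic transformations.
\end{thm}

Our argument proves both parts of Theorem~\ref{thm:main} at once, in a stronger form.

\begin{thm}\label{thm:injection}
Let $X$ be a normal holomorphic $G$-space with analytic Hilbert quotient $\pi\colon X\to Y=X\hq G$, and let $f\colon M\to X$ and $g\colon Z\to Y$ be resolutions. Then $Y$ is normal, and for every $q\geq 0$ there is an injective homomorphism of $\sO_Y$-modules
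\[R^qg_*\sO_Z\hookrightarrow \pi_*R^qf_*\sO_M.\]
In particular, if $R^qf_*\sO_M=0$ for some $q$, then $R^qg_*\sO_Z=0$ for the same $q$.
\end{thm}

The proof in \cite{Greb} follows Boutot's. An induction over hyperplane sections reduces it to an isolated non-rational point. That point is treated with Grauert--Riemenschneider vanishing, duality, and a comparison of algebraic and analytic cohomology with support. Other proofs of Boutot's theorem are known. Kov\'acs' splitting criterion \cite{Kovacs} gives a short one, which relies on Grauert--Riemenschneider vanishing and Grothendieck duality. Murayama \cite{Murayama} extends the theorem to Noetherian $\mathbb Q$-algebras by extending the vanishing theorem. Teleman \cite[(5.7)]{Teleman} obtains it from his quantisation theorem, by reduction to finite quotient singularities.

None of these tools is used here. We choose the resolutions so that $\pi$ lifts to a map $h\colon M\to Z$. Locally over $Y$, and up to a constant factor, a left inverse of $h^*$ on Dolbeault cohomology is then given by the formula
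\begin{equation}\label{eq:formula}
\beta\longmapsto h_*\bigl(\psi\,\omega^{r}\wedge\beta\bigr),\qquad r=\dim M-\dim Z.
\end{equation}
Here $\omega$ is the Levi form of an invariant exhaustion function, and $\psi$ is a cut-off function. For proper maps from K\"ahler manifolds, with $\psi=1$, this is the method of Wells \cite[Thm.~4.1]{Wells}. Our map $h$ is in general not proper, and a cut-off would normally produce an error term involving $\db\psi$. The point of this note is that this term vanishes, for reasons of bidegree, when $\psi$ is locally a function of the momentum map.

The existence of such a cut-off comes from the convexity argument of Kempf and Ness \cite{KempfNess}, in the plurisubharmonic form used in \cite{Heinzner, HH}. The computation of the error term uses the equation of the momentum map in the way familiar from the Duistermaat--Heckman theory \cite{DH, AB}. All three arguments are short and are given in full. To the best of our knowledge, their combination in \eqref{eq:formula} and the single-degree statement of Theorem~\ref{thm:injection} are new.

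\section{Setup and notation}\label{sect:setup}

Complex spaces are reduced and second countable. We write $G$ for a complex reductive Lie group, not necessarily connected, $K$ for a maximal compact subgroup, and $\fk$ for the Lie algebra of $K$. Thus $G=K\exp(i\fk)$.

\subsection{Singularities and their resolutions}
A \emph{resolution} of $X$ is a proper modification $f\colon M\to X$ with $M$ smooth. Resolutions exist, and up to isomorphism the sheaves $R^qf_*\sO_M$ do not depend on the choice of $f$, see \cite{Hironaka, BM}. A normal space has \emph{rational singularities} if these sheaves vanish for all $q\geq1$, and \emph{$1$-rational singularities} if they vanish for $q=1$. The sheaves are coherent by Grauert's direct image theorem. Hence the Leray spectral sequence and Cartan's Theorem~B show that the natural map
\begin{equation}\label{eq:leray}
H^q\bigl(f^{-1}(X'),\sO_M\bigr)\longrightarrow H^0\bigl(X',R^qf_*\sO_M\bigr)
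\end{equation}
is bijective for every Stein open subset $X'\subset X$.

\subsection{Analytic Hilbert quotients}
An \emph{analytic Hilbert quotient} of a holomorphic $G$-space $X$ is a $G$-invariant holomorphic surjection $\pi\colon X\to Y=X\hq G$ such that $\sO_Y=(\pi_*\sO_X)^G$ and such that $Y$ is covered by Stein open sets with Stein preimage. These sets then form a basis of the topology of $Y$. Beyond the definition we need only the standard description of the fibres, see \cite{Snow, HMP} or the summary in \cite[Sect.~2.3]{GM}:
\begin{itemize}
\item[$(\star)$] \emph{Every fibre of $\pi$ contains a unique closed $G$-orbit, and this orbit lies in the closure of every orbit in the fibre.}
\end{itemize}
The following facts are well known.

\begin{lemma}\label{lem:normal}
Assume that $X$ is normal.
\begin{enumerate}
\item If $Y$ is connected, then $X$ is pure-dimensional and each of its connected components maps onto $Y$.
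\item If $S\subset Y$ is analytic and nowhere dense, so is $\pi^{-1}(S)\subset X$.
\item The space $Y$ is normal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $X_1$ be a component. The characteristic function of $G\cdot X_1$ is holomorphic and invariant. It descends to $Y$ and is therefore constant, so $G\cdot X_1=X$.

(2) We may assume that $Y$ is connected. The components of $X$ are irreducible, and by (1) none of them lies in $\pi^{-1}(S)$.

(3) Let $u$ be a bounded holomorphic function on the regular part of an open set $W\subset Y$. By (2) and the normality of $X$, the function $u\circ\pi$ extends holomorphically to $\pi^{-1}(W)$. The extension is invariant by continuity, so $u$ extends holomorphically to $W$.
\end{proof}

\subsection{Compatible resolutions}\label{sect:compatible}
Let $X$ be normal. Let $g\colon Z\to Y$ be a resolution, biholomorphic over the complement of the nowhere dense analytic set $S\subset Y$. Consider the graph of $g^{-1}\circ\pi$ over $X\setminus\pi^{-1}(S)$. Its closure is a union of irreducible components of $X\times_YZ$, and by Lemma~\ref{lem:normal}(2) it is a proper modification of $X$. Resolving it, we obtain a resolution $f$ of $X$ and a commutative diagram
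\begin{equation}\label{eq:square}
\begin{gathered}
\xymatrix{M\ar[r]^{f}\ar[d]_{h}&X\ar[d]^{\pi}\\ Z\ar[r]^{g}&Y.}
\end{gathered}
\end{equation}
We do not need $G$ to act on $M$.

Suppose that $Y$ is connected. Then $Z$ is connected, say of dimension $n$, and $M$ is pure-dimensional. By Lemma~\ref{lem:normal}(1), the image under $h$ of each component of $M$ contains $g^{-1}(Y\setminus S)$. By Sard's theorem $h$ has rank $n$ somewhere on each component, and hence outside a nowhere dense analytic set. Thus $\dim M=n+r$ with $r\geq0$, and
\[M^\circ:=\{p\in M\mid f\text{ is biholomorphic near }p,\ \ \pi(f(p))\notin S,\ \ \operatorname{rank}_ph=n\}\]
is open and dense in $M$.

\section{Injectivity for Dolbeault cohomology}\label{sect:injectivity}

This section involves no group action. We isolate what Wells' argument requires when the map is not proper. Recall that on a complex manifold both the smooth forms and the currents of type $(0,\bullet)$ are fine resolutions of the structure sheaf \cite[Ch.~3, \S1]{GH}. In particular, a $\db$-closed distribution is a holomorphic function, and a smooth form that is $\db$-exact as a current has trivial Dolbeault class. A \emph{test form} is a smooth form with compact support.

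\begin{thm}[Injectivity criterion]\label{thm:criterion}
Let $h\colon M\to Z$ be a holomorphic map between complex manifolds of pure dimensions $n+r$ and $n$, with $Z$ connected. Assume that $M$ carries a smooth real $(r,r)$-form $\Theta$ such that
\begin{itemize}
\item[(a)] the restriction of $h$ to $\supp\Theta$ is proper,
\item[(b)] $\db\Theta\wedge h^*\eta=0$ for every smooth form $\eta$ of type $(n,\bullet)$ on $Z$,
\item[(c)] $\int_M\Theta\wedge h^*\eta\neq0$ for some test form $\eta$ of type $(n,n)$ on $Z$.
\end{itemize}
Then $h^*\colon H^q(V,\sO_Z)\to H^q\bigl(h^{-1}(V),\sO_M\bigr)$ is injective for all open $V\subset Z$ and all $q\geq0$.
\end{thm}
\begin{proof}
For a smooth $(0,q)$-form $\beta$ on $h^{-1}(V)$ define a $(0,q)$-current $T\beta$ on $V$ by
\[\langle T\beta,\eta\rangle:=\int_{h^{-1}(V)}\Theta\wedge\beta\wedge h^*\eta,\]
where $\eta$ is a test form of type $(n,n-q)$ on $V$. The integrand has compact support by (a).

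If $\eta$ has type $(n,n-q-1)$ instead, then $\Theta\wedge\beta\wedge h^*\eta$ has type $(n+r,n+r-1)$, so that $d$ and $\db$ agree on it. Stokes' theorem and (b) give
\[0=\int\db\bigl(\Theta\wedge\beta\wedge h^*\eta\bigr)=\langle T\db\beta,\eta\rangle+(-1)^q\langle T\beta,\db\eta\rangle.\]
This says that $T\db=\db T$.

Taking $V=Z$ and $\beta=1$, we see that $T1$ is a holomorphic function on $Z$. It is real because $\Theta$ is real. So it is a constant $\lambda$, and $\lambda\neq0$ by (c). For every smooth $(0,q)$-form $\alpha$ on any $V$ we therefore have
\[\langle Th^*\alpha,\eta\rangle=\langle T1,\alpha\wedge\eta\rangle=\lambda\int_V\alpha\wedge\eta,\]
that is, $Th^*\alpha=\lambda\alpha$. This settles the case $q=0$. If $q\geq1$ and $h^*\alpha=\db\beta$, then $\alpha=\db(\lambda^{-1}T\beta)$, so the class of $\alpha$ is zero.
\end{proof}

\section{Proof of the main results}\label{sect:proof}

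\subsection{Cutting off with the momentum map}\label{sect:cutoff}
In this subsection $X$ is normal and Stein, $Y$ is connected, and we use the notation of Section~\ref{sect:compatible}. Being Stein, $X$ has a smooth strictly plurisubharmonic exhaustion function $\rho_0$, see \cite{Narasimhan}. Averaging with respect to normalised Haar measure, we set
\[\rho(x):=\int_K\rho_0(k\cdot x)\,dk.\]
This function is continuous and $K$-invariant. It is an exhaustion, because $\{\rho\leq c\}\subset K\cdot\{\rho_0\leq c\}$. Differentiation under the integral shows that $\rho$ is strictly plurisubharmonic on the regular part of $X$, and that its pull-back under any holomorphic map from a manifold is smooth and plurisubharmonic. Hence
\[\omega:=2i\,\partial\db(\rho\circ f)\]
is a smooth closed real $(1,1)$-form on $M$. It is semipositive everywhere and positive on $M^\circ$. The \emph{momentum map} $\mu\colon X\to\fk^*$ is defined by
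\[\mu^\xi(x)=\langle\mu(x),\xi\rangle:=\frac{d}{dt}\Big|_{t=0}\rho\bigl(\exp(it\xi)\cdot x\bigr),\qquad\xi\in\fk.\]
The function $(\gamma,p)\mapsto\rho(\gamma\cdot f(p))$ is smooth on $G\times M$, so $\mu\circ f$ is smooth. Since $f$ is proper and surjective, $\mu$ is continuous.

The first lemma will give condition (b) of Theorem~\ref{thm:criterion}.

\begin{lemma}\label{lem:identity}
For every $\xi\in\fk$ and every smooth form $\eta$ of type $(n,\bullet)$ on $Z$ we have
\[\db(\mu^\xi\circ f)\wedge\omega^r\wedge h^*\eta=0.\]
\end{lemma}
\begin{proof}
By continuity it suffices to work near a point of $M^\circ$. There we identify $M$ with $X$ and $h$ with $\pi$. Let $v$ be the holomorphic vector field, of type $(1,0)$, whose flow is $(z,x)\mapsto\exp(z\xi)\cdot x$. As $\pi$ is invariant, $\iota_vh^*\eta=0$. As $\rho(\exp(z\xi)\cdot x)$ is independent of $\operatorname{Re}z$, applying $\partial/\partial z$ at $z=0$ gives $v\rho=-\frac i2\mu^\xi$. Since $v$ is holomorphic, it follows that
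\[\iota_v\omega=2i\,\db(v\rho)=\db\mu^\xi.\]
Now $\omega^{r+1}\wedge h^*\eta$ has type $(n+r+1,\bullet)$ on a manifold of dimension $n+r$, so it is zero. Contracting with $v$ yields
\[0=\iota_v\bigl(\omega^{r+1}\wedge h^*\eta\bigr)=(r+1)\,\db\mu^\xi\wedge\omega^r\wedge h^*\eta.\qedhere\]
\end{proof}

The second lemma provides the cut-off function.

\begin{lemma}\label{lem:cutoff}
Every $y_0\in Y$ has a connected open neighbourhood $U$ for which there is a function $\psi\colon\pi^{-1}(U)\to[0,\infty)$, not identically zero, such that
\begin{enumerate}
\item $\psi$ vanishes outside some compact subset of $X$,
\item near each point, $\psi$ is the composition of $\mu$ with a smooth function on $\fk^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exhaustion $\rho$ attains a minimum on the closed orbit in $\pi^{-1}(y_0)$, say at $x_0$. Then $\mu(x_0)=0$.

Let $x\in\pi^{-1}(y_0)$ be any point with $\mu(x)=0$, and let $\xi\in\fk$. The function $z\mapsto\rho(\exp(z\xi)\cdot x)$ is subharmonic on $\C$ and independent of $\operatorname{Re}z$. Thus $t\mapsto\rho(\exp(it\xi)\cdot x)$ is convex, with a critical point at $t=0$. Since $G=K\exp(i\fk)$, we obtain $\rho\geq\rho(x)$ on $G\cdot x$, and hence on its closure. By $(\star)$ this closure contains $x_0$. Therefore $\rho(x)\leq\rho(x_0)$.

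Fix $c>\rho(x_0)$. We have just shown that the image of the compact set $\{\rho=c\}$ under $(\pi,\mu)\colon X\to Y\times\fk^*$ does not contain $(y_0,0)$. So this image is disjoint from an open neighbourhood $U\times B$ of $(y_0,0)$, with $U$ connected. Choose a smooth function $\chi\geq0$ on $\fk^*$ with compact support in $B$ and $\chi(0)=1$. On $\pi^{-1}(U)$ put
\[\psi:=\begin{cases}\chi\circ\mu&\text{where }\rho\leq c,\\ 0&\text{where }\rho>c.\end{cases}\]
Then $\psi(x_0)=1$, and (1) holds. Property (2) is clear where $\rho\neq c$. At a point of $\pi^{-1}(U)$ with $\rho=c$ the value of $\mu$ lies outside $\supp\chi$, so $\psi$ vanishes near that point.
\end{proof}

\begin{ex}
Let $\C^*$ act on $\C^2$ with weights $1$ and $-1$, so that $\pi(z,w)=zw$, and let $\rho=|z|^2+|w|^2$. Up to a constant factor, $\mu=|z|^2-|w|^2$. The functions $\mu$ and $\arg z$ identify each fibre $\{zw=y\}$, $y\neq0$, with the cylinder $\R\times S^1$, and $\omega$ restricts to a fixed multiple of $d\mu\wedge d\arg z$. Hence the mass of $\chi(\mu)\,\omega$ on the fibre does not depend on $y$. This mass is the constant $\lambda$ in the proof of Theorem~\ref{thm:criterion}.
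\end{ex}

\subsection{Proof of Theorems~\ref{thm:injection} and \ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:injection}]
The space $Y$ is normal by Lemma~\ref{lem:normal}. Since $R^qf_*\sO_M$ does not depend on the resolution, we may take $f$ as in \eqref{eq:square}. For open sets $W\subset Y$, the maps
\[H^q\bigl(g^{-1}(W),\sO_Z\bigr)\xrightarrow{\,h^*\,}H^q\bigl(f^{-1}(\pi^{-1}(W)),\sO_M\bigr)\longrightarrow H^0\bigl(\pi^{-1}(W),R^qf_*\sO_M\bigr)\]
induce a homomorphism $R^qg_*\sO_Z\to\pi_*R^qf_*\sO_M$. By \eqref{eq:leray} the second map is bijective whenever $\pi^{-1}(W)$ is Stein, and such $W$ form a basis of the topology. So it suffices to find, for each $y_0\in Y$, a neighbourhood $U$ such that $h^*$ is injective for all open $W\subset U$.

Shrinking $Y$, we may assume that $Y$ is connected and $X$ is Stein. Take $U$ and $\psi$ from Lemma~\ref{lem:cutoff}. Set $Z_U:=g^{-1}(U)$, which is connected, and $M_U:=h^{-1}(Z_U)$. By Lemma~\ref{lem:cutoff}(2),
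\[\Theta:=(\psi\circ f)\,\omega^r\]
is a smooth real $(r,r)$-form on $M_U$. We check the hypotheses of Theorem~\ref{thm:criterion} for $h\colon M_U\to Z_U$.

(a) By Lemma~\ref{lem:cutoff}(1) and the properness of $f$, the support of $\Theta$ lies in a compact set $C\subset M$. If $A\subset Z_U$ is compact, then $h^{-1}(A)\cap C$ is a compact subset of $M_U$, and $h^{-1}(A)\cap\supp\Theta$ is closed in it.

(b) Let $(\xi_j)$ be a basis of $\fk$. Since $\omega$ is closed, Lemma~\ref{lem:cutoff}(2) and the chain rule show that locally
\[\db\Theta=\sum\nolimits_ja_j\,\db(\mu^{\xi_j}\circ f)\wedge\omega^r\]
with smooth functions $a_j$. So (b), which is a pointwise condition, follows from Lemma~\ref{lem:identity}.

(c) As $M^\circ$ is dense, there is a point $p\in M^\circ\cap M_U$ with $\psi(f(p))>0$. Let $\eta\geq0$ be a test form of type $(n,n)$ on $Z_U$ which is positive at $h(p)$. In local coordinates on $Z$, the form $h^*\eta$ is a non-negative multiple of $\bigwedge_{j=1}^n i\,dh_j\wedge d\bar h_j$. Since $\omega$ is semipositive, $\Theta\wedge h^*\eta\geq0$ everywhere. This form is positive at $p$, where $\omega$ is positive and $h$ has rank $n$. Hence its integral is positive.

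Theorem~\ref{thm:criterion}, applied with $V=g^{-1}(W)$, now gives the required injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases $X$ is normal. Apply Theorem~\ref{thm:injection} with all $q\geq1$ for part (1), and with $q=1$ for part (2).
\end{proof}

\begin{rem}
The analytification of a good quotient of a complex algebraic variety is an analytic Hilbert quotient, see \cite{Luna} and \cite[Sect.~2.3]{GM}. Moreover, higher direct images of coherent sheaves under proper morphisms commute with analytification \cite[Exp.~XII, Thm.~4.2]{SGA1}. So the last assertion of Theorem~\ref{thm:injection} also holds for good quotients of normal algebraic varieties. This contains \cite[Thm.~4.3]{Greb}, where vanishing is assumed in all degrees $1,\dots,q$.
\end{rem}

\subsection{Compact groups: proof of Theorem~\ref{thm:compact}}
Here $K$ acts real-analytically by holomorphic transformations. By definition, an analytic Hilbert quotient $X\to X\hq K$ is, locally on the target, the quotient of a Stein $K$-space that identifies the points not separated by invariant holomorphic functions. The following reduction is the one used in \cite{Greb}.

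\begin{proof}[Proof of Theorem~\ref{thm:compact}]
We may assume that $X$ is Stein. Heinzner's complexification theorem \cite{Heinzner} provides a Stein holomorphic $K^\C$-space $X^\C$ which contains $X$ as an open $K$-invariant subspace and satisfies
\[K^\C\cdot X=X^\C\qquad\text{and}\qquad X\hq K\cong X^\C\hq K^\C.\]
By the first equality, $X^\C$ is covered by open sets biholomorphic to $X$. So it has rational, respectively $1$-rational, singularities if $X$ does, and Theorem~\ref{thm:main} applies to it.
\end{proof}

\end{document}
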